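# A fixed-parameter 3-approximation for tree-partition-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodlaender, Groenland and Jacob asked whether a constant-factor approximation of tree-partition-width is tractable. We give a deterministic algorithm that, in time $2^{O(k\log^2k)}n^{O(1)}$, finds a tree-partition of width at most $3k$ or reports that the tree-partition-width exceeds $k$. The best previous fixed-parameter guarantee was width $O(k^5)$. We also show that no fixed-parameter algorithm achieves a ratio below $2$ unless $\mathrm{FPT}=\mathrm{W}[1]$. The algorithm extends to weighted tree-partition-width and domino treewidth.

## 1. Introduction

A *tree-partition* of a graph $G$ is a tree $T$ with a map $\varphi:V(G)\to V(T)$ that sends the ends of every edge to equal or adjacent nodes. Its *bags* are the sets $\varphi^{-1}(t)$, and its *width* is the largest size of a bag. The minimum width is the *tree-partition-width* $\operatorname{tpw}(G)$, introduced by Seese [15]. Several flow problems that are intractable when parameterized by treewidth become fixed-parameter tractable once a tree-partition of small width is given [3].

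We also consider two related parameters.

- In *weighted tree-partition-width* [3, 4], vertices have positive integer weights and edges have nonnegative integer weights. One minimizes the maximum over the weights of bags and the total edge weights between pairs of adjacent bags.
- *Domino treewidth* is the minimum width of a tree decomposition in which each vertex lies in at most two bags.

### Previous results

Bodlaender, Groenland and Jacob [4] proved that deciding $\operatorname{tpw}(G)\le k$ is XALP-complete, and hence W[$t$]-hard for every $t$. When $\operatorname{tpw}(G)\le k$, their algorithms find a tree-partition of width

- $O(k^5)$ in time $2^{O(k\log k)}n$,
- $O(k^5\log k)$ in polynomial time, or
- $O(k^7)$ in time $k^{O(1)}n^2$.

Their bound for the weighted parameter is $O(k^{15})$. For domino treewidth, Bodlaender's construction [2] gives width $O(k^3)$. To our knowledge, these are the best previous guarantees.

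The first open question of [4] is: *"Is a constant factor approximation tractable?"* The same paper asks for better approximations of the weighted parameter.

Bonnet [8] recently proved that the treewidth of cubic graphs is NP-hard to approximate within any constant factor. On cubic graphs, treewidth and tree-partition-width agree up to a constant factor [15, 16], so polynomial time is ruled out unless $\mathrm P=\mathrm{NP}$. In fixed-parameter time, no constant ratio was known to be achievable, and no fixed ratio above $1$ was known to be hard.

### New results

**Theorem 1.** Given an $n$-vertex graph $G$ and an integer $k\ge2$, one can in deterministic time $2^{O(k\log^2k)}n^{O(1)}$ either find a tree-partition of width at most $3k$ or correctly report that $\operatorname{tpw}(G)>k$. The same holds for weighted tree-partition-width.

**Theorem 2.** Given an $n$-vertex graph and an integer $k\ge2$, one can in deterministic time $2^{O(k^2\log^2k)}n^{O(1)}$ either find a domino tree decomposition of width at most $3k+2$ or correctly report that the domino treewidth exceeds $k$.

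**Theorem 3.** Fix $0<\varepsilon<1$. Unless $\mathrm{FPT}=\mathrm W[1]$, no algorithm running in time $f(k)n^{O(1)}$, with $f$ computable, distinguishes $\operatorname{tpw}(G)\le k$ from $\operatorname{tpw}(G)>(2-\varepsilon)k$.

Theorem 1 answers both questions of [4] mentioned above. Together with Theorem 3, it places the threshold of fixed-parameter approximability between $2$ and $3$. We do not determine its exact value.

### Method

Our construction resembles the star refinement that Chang, Kwon and Lee [9], adapting Kim et al. [13], use to approximate $\alpha$-edge-crossing width. They repeatedly replace a large leaf bag by a star. To show that a good star exists, they use a weight function to locate its centre in an optimal decomposition. Edges entering the old leaf are allowed to cross the new centre.

A tree-partition allows no crossing edges, so the centre must contain an end of every entering edge. We show that three bags of an optimal tree-partition always suffice to form the centre (Section 3). This refinement depends on the unknown optimum, so an algorithm cannot run it directly.

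The main new step is to choose the weight functions so that they *steer* the refinement towards a known tree decomposition (Section 4). This proves that some tree-partition of width at most $3k$ can be assembled from subproblems with small descriptions. A dynamic program then searches over these descriptions (Section 5).

Keeping at most two boundary pieces is the device used to balance tree decompositions [5]. Aligning an unknown decomposition with a known one is in the spirit of [6, 7]. Dynamic programming over components of separators goes back to [1].

## 2. A common generalization

For $A\subseteq V(G)$, let $N(A)$ be the set of vertices outside $A$ with a neighbour in $A$. A vertex set is *connected* if it is nonempty and induces a connected subgraph. We identify components with their vertex sets. The nodes and edges of a tree are its *places*.

We allow the input to contain a list of *items*, each with a nonnegative integer weight. There are two kinds.

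- A *node item* is a nonempty clique $Q$ of $G$. Under $\varphi$, it loads every node in $\varphi(Q)$.
- An *edge item* is an edge $uv$ of $G$. It loads the tree edge $\varphi(u)\varphi(v)$ if $\varphi(u)\ne\varphi(v)$.

The *load* of a place is the total weight of the items that load it. The *cost* of a tree-partition is its maximum load.

**Theorem 4.** Given $G$, a list of items, and integers $2\le k\le b$, one can either find a tree-partition of cost at most $3k$ or correctly report that no tree-partition has both width at most $b$ and cost at most $k$. The running time is $2^{O(b\log^2b)}$ times a polynomial in the input size.

*Proof of Theorem 1.* Make each vertex a node item and each edge an edge item, with the given weights. In the unweighted case these weights are $1$ and $0$, respectively. Cost at most $k$ implies width at most $k$, so we apply Theorem 4 with $b=k$. ∎

*Proof of Theorem 2.* Let $H$ be the input graph. Isolated vertices can be given their own bags, so assume there are none. Let $G$ be the line graph of $H$. For each $x\in V(H)$, let the set $Q_x$ of edges at $x$ be a node item of weight $1$.

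Consider a tree-partition of $G$ of cost $c$. Since $Q_x$ is a clique, $\varphi(Q_x)$ consists of one node or two adjacent nodes. Hence the bags $\{x:t\in\varphi(Q_x)\}$ form a domino tree decomposition of $H$, and they have size at most $c$.

Conversely, take a domino tree decomposition with bags of size at most $c$. Map each edge of $H$ to a node whose bag contains both its ends. This is a tree-partition of $G$ of cost at most $c$ and width at most $c^2$.

Now apply Theorem 4 with cost bound $k+1$ and width bound $(k+1)^2$. ∎

### Setting for Sections 3–5

We may assume that $G$ is connected, since solutions for its components can be joined by unloaded tree edges.

A graph with a tree-partition of width at most $b$ has treewidth at most $2b-1$ [15]. Given $t$, Korhonen's algorithm [14] runs in time $2^{O(t)}n$ and either finds a tree decomposition of width at most $2t+1$ or reports that the treewidth exceeds $t$. We run it with $t=2b-1$ and reject in the second case.

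We thus have a tree decomposition $(F,(B_x)_{x\in V(F)})$ with bags of size at most
$$w:=4b.$$
After contracting tree edges whose two bags are nested, we may assume $|V(F)|\le n$.

In Sections 3 and 4 we also fix a tree-partition $(U,\psi)$ of width at most $b$ and cost at most $k$. It is used only in the analysis.

## 3. Star refinement without crossing edges

If $C$ is connected, then $\psi(C)$ induces a subtree of $U$. Suppose also that $\psi(N(C))\cap\psi(C)=\emptyset$. Then every edge of $G$ leaving $C$ is mapped onto an edge of $U$ leaving $\psi(C)$. We call these image edges the *ports* of $C$, and their ends in $\psi(C)$ the *entries* of $C$.

A *cell* is a connected set $C$ that satisfies $\psi(N(C))\cap\psi(C)=\emptyset$ and has at most two ports. In particular, $V(G)$ is a cell.

To *split* a cell $C$, choose a *pivot* $s\in\psi(C)$. If $C$ has two distinct entries, the pivot must lie on the path between them. Let $A$ consist of the pivot and the entries, and put
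$$X(C):=C\cap\psi^{-1}(A).$$
Then $1\le|X(C)|\le3b$, and $X(C)$ contains every vertex of $C$ with a neighbour outside $C$. The components of $C\setminus X(C)$ are the *children* of $C$.

**Lemma 5.** Every child $C'$ of $C$ is a cell, and $N(C')\subseteq X(C)$.

*Proof.* No vertex of $C'$ has a neighbour outside $C$, so $N(C')\subseteq X(C)$ and $\psi(N(C'))\subseteq A$. The subtree $\psi(C')$ lies in a component $J$ of $U-A$. It is therefore disjoint from $\psi(N(C'))$, and every port of $C'$ joins $J$ to $A$.

Each node of $A$ has at most one edge to $J$. If $|A|=3$, the pivot separates the two entries, so they are not both adjacent to $J$. Hence $C'$ has at most two ports. ∎

Start from the cell $V(G)$ and repeatedly split unsplit cells. At any time, call the vertices in the sets $X(C)$ defined so far *placed*. By induction, if $W$ is the set of placed vertices, the unsplit cells are exactly the components of $G-W$.

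When all vertices are placed, let $T$ be the rooted tree of cells, and set $\varphi(u)=C$ for $u\in X(C)$.

**Lemma 6.** For every choice of pivots, $(T,\varphi)$ is a tree-partition of cost at most $3k$.

*Proof.* Let $uv$ be an edge, where $u\in X(C)$ is placed no later than $v$. Then $v\in C$. Either $v\in X(C)$, or $v$ lies in a child $C'$ of $C$. In the second case $v$ has a neighbour outside $C'$, so $v\in X(C')$. Thus $(T,\varphi)$ is a tree-partition.

A node item that loads $C$ meets $X(C)$. Under $\psi$, it therefore loads the pivot or an entry of $C$. So $C$ has load at most $3k$.

An edge item that loads the tree edge between $C$ and its parent is an edge leaving $C$. Under $\psi$, it loads a port of $C$. So this tree edge has load at most $2k$. ∎

The freedom to choose pivots lets us place any prescribed set quickly.

**Lemma 7 (steering).** Let $D$ be a cell, and let $Z$ be a vertex set with $|D\cap Z|<2^\lambda$, where $\lambda$ is a positive integer. Starting from $D$, split exactly those cells that meet $Z$. The pivots can be chosen so that every split cell has depth less than $2\lambda$, where $D$ has depth $0$.

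*Proof.* Write $\mu(C)=|C\cap Z|$. To split $C$, give each node of $U$ weight equal to the number of vertices of $C\cap Z$ mapped to it. Let $c$ be a weighted centroid of the subtree $\psi(C)$. Every component of $U-c$ then has weight at most $\mu(C)/2$. Consequently, every child $C'$ with $c\notin\psi(C')$ satisfies $\mu(C')\le\mu(C)/2$.

If $C$ has at most one entry, choose $c$ as the pivot. Then every child satisfies this inequality.

Otherwise, let $P$ be the path between the entries, and choose as pivot the node $s$ of $P$ nearest to $c$. Suppose a child $C'$ has $c\in\psi(C')$. Then $c\ne s$, and $\psi(C')$ lies in the component of $U-s$ that contains $c$. This component is disjoint from $P$, and only one edge of $U$ leaves it. Since $\psi(N(C'))\subseteq V(P)$, the cell $C'$ has at most one port. So the previous case applies if $C'$ is split.

In all cases, every grandchild $C''$ of $C$ has $\mu(C'')\le\mu(C)/2$. No cell at depth $2\lambda$ can therefore meet $Z$. ∎

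## 4. Steering towards a known tree decomposition

An *$i$-region* is a connected set $R$ such that $N(R)$ is contained in the union of at most $i$ bags $B_x$. Unlike cells, regions are known to the algorithm.

We will delete the vertices of $G$ one at a time. Let $R_v$ be the component of the remaining graph that contains $v$ just before $v$ is deleted. The deletion is *legal* if $R_v$ is a $3$-region. Neighbourhoods are always taken in the original graph $G$.

**Lemma 8.** Let a $2$-region $R$ be a component of the remaining graph, and let $Y\subseteq R$. There is a sequence of at most $(w+1)|Y|$ legal deletions in $R$ that deletes all of $Y$ and after which all remaining components inside $R$ are $2$-regions.

*Proof.* It suffices to treat $Y=\{u\}$, since we can repeat the argument for each vertex of $Y$ that has not yet been deleted.

Choose nodes $x,y,z$ of $F$ with $N(R)\subseteq B_x\cup B_y$ and $u\in B_z$. Let $o$ be their median, the node lying on all three paths between pairs of them. Delete the vertices of $R\cap B_o$ in any order. Every component arising inside $R$ has its neighbourhood in $B_x\cup B_y\cup B_o$, so these deletions are legal.

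Let $R'$ be a component of $R\setminus B_o$. The nodes whose bags meet $R'$ all lie in one component $F'$ of $F-o$. Every vertex of $N(R')$ occurs in a bag of $F'$. Thus, if $x\notin F'$, then $N(R')\cap B_x\subseteq B_o$, and likewise for $y$. Since $F'$ cannot contain both $x$ and $y$, the set $R'$ is a $2$-region.

If $u\in B_o$, we are done. Otherwise, consider the component $R'$ containing $u$. Then $z\in F'$, so $x,y\notin F'$ and $N(R')\subseteq B_o$. Deleting $u$ is therefore legal, and the resulting components have their neighbourhoods in $B_o\cup B_z$. ∎

Let $\lambda$ be the least positive integer with $2^\lambda>12bw(w+1)\lambda$, and put
$$h:=12bw\lambda,\qquad M:=4\lambda(3w+1).$$
Then $\lambda=O(\log b)$, $M=O(b\log b)$, and $(w+1)h<2^\lambda$.

**Proposition 9.** There are a tree-partition $(T,\varphi)$ of cost at most $3k$ and a sequence of legal deletions of all vertices with the following property. For every vertex $v$, the set $\varphi(N(R_v)\cup\{v\})$ lies in a subtree of $T$ with at most $M$ nodes.

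*Proof.* We run the deletion process and the splitting process alternately, letting each catch up with the other. Deletions have no effect on cells, which are always defined in $G$.

Let $Z_j$ be the set of deleted vertices and $W_j$ the set of placed vertices after round $j$. Set $Z_0=W_0=W_{-1}=\emptyset$. We maintain two invariants, both true for $j=0$:

**(a)** $W_{j-1}\subseteq Z_j\subseteq W_j$.

**(b)** Every component $R$ of $G-Z_j$ is a $2$-region and satisfies $|R\cap W_j|\le h$.

While $Z_{j-1}\ne V(G)$, we perform round $j$ in two steps.

*Deletion step.* Apply Lemma 8 to each component $R$ of $G-Z_{j-1}$, with $Y=R\cap W_{j-1}$. If this set is empty, let $Y$ be any single vertex of $R$ instead.

The resulting set $Z_j$ contains $W_{j-1}$ and strictly contains $Z_{j-1}$. All components of $G-Z_j$ are $2$-regions. By (b), each component $R$ of $G-Z_{j-1}$ satisfies
$$|R\cap Z_j|\le(w+1)h<2^\lambda.$$

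*Splitting step.* Each unsplit cell $D$ is a component of $G-W_{j-1}$. By (a), it lies in a single component of $G-Z_{j-1}$, so $|D\cap Z_j|<2^\lambda$. Apply Lemma 7 to each such $D$ with $Z=Z_j$.

Afterwards no unsplit cell meets $Z_j$, so $Z_j\subseteq W_j$. This proves (a). Cells at the same depth are disjoint, so Lemma 7 also gives:

**(c)** Each vertex lies in at most $2\lambda$ cells split in round $j$.

*Verification of (b).* Let $R$ be a component of $G-Z_j$. It is disjoint from $W_{j-1}$. Hence each vertex of $R\cap W_j$ lies in $X(C)$ for a cell $C$ split in round $j$.

Such a cell is connected and meets $R$. It also meets $Z_j$, because only cells meeting $Z_j$ were split. It therefore contains a vertex of $N(R)$. Since $|N(R)|\le2w$, property (c) shows that there are at most $2w\cdot2\lambda$ such cells. Thus
$$|R\cap W_j|\le 2w\cdot2\lambda\cdot3b=h.$$

The sets $Z_j$ grow strictly, so eventually every vertex is both deleted and placed. Lemma 6 then gives a tree-partition $(T,\varphi)$ of cost at most $3k$.

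*The small subtree.* Suppose $v$ is deleted in round $j$. The connected set $R_v$ avoids $Z_{j-1}$, and hence avoids $W_{j-2}$. So it lies in a component $D$ of $G-W_{j-2}$. This component is a cell, and thus a node of $T$.

Let $u\in N(R_v)\cup\{v\}$. Then $u\in Z_j\subseteq W_j$, and $u\in D\cup N(D)$.

- If $u\in N(D)$, then $\varphi(u)$ is the parent of $D$, by Lemma 5.
- If $u\in D$, then every cell on the path from $D$ down to $\varphi(u)$ contains $u$ and was split in round $j-1$ or round $j$. By (c), there are at most $4\lambda$ such cells.

In both cases, the path from $D$ to $\varphi(u)$ has at most $4\lambda$ nodes. There are at most $3w+1$ choices of $u$, so the union of these paths is a subtree with at most $M$ nodes. ∎

## 5. The algorithm

Put $K=3k$. Since items are cliques, every item that meets a set $R$ is contained in $R\cup N(R)$.

A *sketch* for a $3$-region $R$ is a triple $(S,p,\ell)$, where

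- $S$ is a nonempty tree with at most $M$ nodes,
- $p$ maps $N(R)$ to $V(S)$, and
- $\ell$ maps the places of $S$ to $\{0,\dots,K\}$.

We identify sketches that differ only in the names of tree nodes.

A *realization* of the sketch is a tree $T$ containing $S$ as a subtree, together with an extension $\varphi:R\cup N(R)\to V(T)$ of $p$, such that:

1. every edge with an end in $R$ has its ends mapped to equal or adjacent nodes;
2. the items meeting $R$ put load at most $\ell$ on the places of $S$, and at most $K$ on all other places.

A realization of any sketch for $V(G)$ is a tree-partition of cost at most $K$.

### The recurrence

We process the $3$-regions in order of increasing size. A sketch $(S,p,\ell)$ for $R$ is *accepted* if there exist

- a vertex $v\in R$ such that the components $R_1,\dots,R_t$ of $R\setminus\{v\}$ are $3$-regions, where $t=0$ is allowed;
- a tree $S'$ with at most $M$ nodes that contains $S$ as a subtree;
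- an extension $p':N(R)\cup\{v\}\to V(S')$ of $p$ that maps the ends of every edge between $v$ and $N(R)$ to equal or adjacent nodes; and
- for each $i$, an accepted sketch $(S_i,p'|_{N(R_i)},\ell_i)$ for $R_i$, with $S_i$ a subtree of $S'$,

such that
$$\ell_0+\ell_1+\dots+\ell_t\ \le\ \begin{cases}\ell&\text{on the places of }S,\\ K&\text{on the other places of }S'.\end{cases}\tag{1}$$
Here $\ell_0$ is the load, under $p'$, of the items $Q$ with $Q\cap R=\{v\}$. For $i\ge1$, the function $\ell_i$ is extended by zero outside $S_i$.

The restrictions of $p'$ are defined because $N(R_i)\subseteq N(R)\cup\{v\}$. Every item meeting $R$ either meets exactly one $R_i$ or is counted in $\ell_0$, and not both.

**Lemma 10.** Every accepted sketch has a realization.

*Proof.* We use induction on $|R|$. Take realizations $(T_i,\varphi_i)$ of the sketches for the sets $R_i$. Rename nodes so that the sets $V(T_i)\setminus V(S_i)$ are disjoint from each other and from $V(S')$. Then
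$$T=S'\cup T_1\cup\dots\cup T_t$$
is a tree, because each $T_i$ is attached along the nonempty subtree $S_i$. The maps $p',\varphi_1,\dots,\varphi_t$ agree where their domains overlap, so they combine to a map $\varphi$.

An edge with an end in $R$ either has an end in some $R_i$ or joins $v$ to $N(R)$. This gives condition 1.

The items meeting $R_i$ load only places of $T_i$. So the total load on the places of $S'$ is at most the left side of (1). Every other place belongs to exactly one $T_i$ and has load at most $K$. This gives condition 2. ∎

**Lemma 11.** If $G$ has a tree-partition of width at most $b$ and cost at most $k$, then some sketch for $V(G)$ is accepted.

*Proof.* Take $(T,\varphi)$ and the deletion sequence from Proposition 9. If $v$ is the first deleted vertex, then $R_v=V(G)$, and we let $S_v$ be the single node $\varphi(v)$. For every other $v$, the set $N(R_v)$ is nonempty, and we let $S_v$ be the smallest subtree of $T$ containing $\varphi(N(R_v))$. Let $\ell_v$ record the load that the items meeting $R_v$ put on the places of $S_v$.

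We show by induction on $|R_v|$ that the sketch $(S_v,\varphi|_{N(R_v)},\ell_v)$ is accepted. In the recurrence, choose the vertex $v$. Let $S'$ be the smallest subtree containing $\varphi(N(R_v)\cup\{v\})$, and let $p'$ be the restriction of $\varphi$. By Proposition 9, $S'$ has at most $M$ nodes.

Each component of $R_v\setminus\{v\}$ equals $R_u$, where $u$ is its first deleted vertex. It is thus a $3$-region. Its sketch is accepted by induction, and $S_u\subseteq S'$.

At every place, the left side of (1) is at most the load under $\varphi$ of the items meeting $R_v$. That load equals $\ell_v$ on $S_v$ and is at most $K$ everywhere. So (1) holds. ∎

*Proof of Theorem 4.* Compute all accepted sketches and store a witness for each. If a sketch for $V(G)$ is accepted, output the realization constructed in Lemma 10. Otherwise reject, which is correct by Lemma 11.

A $3$-region $R$ is a component of $G-N(R)$. So there are at most $2^{3w}n^4$ of them, and they can be listed by trying all subsets of all unions of three bags. Each region has $(MK)^{O(M)}$ sketches.

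To evaluate the recurrence, try all choices of $v$, $S'$ and $p'$. For $i=0,1,\dots,t$ in turn, compute the set of attainable vectors $\ell_0+\dots+\ell_i$ whose entries are at most $K$. Each such set has at most $(K+1)^{2M}$ members. It is obtained from the preceding set by trying all choices of $(S_i,\ell_i)$.

The total time is $(MK)^{O(M)}=2^{O(b\log^2b)}$ times a polynomial in the input size. ∎

## 6. Ratios below 2 are hard

A binary constraint satisfaction instance is *$r$-list satisfiable* if each variable can be given a list of at most $r$ values so that every constraint is satisfied by some pair of values from the two relevant lists. We use the following result.

**Theorem (Guruswami, Ren and Sandeep [12]).** Fix $r\ge1$. Unless $\mathrm{FPT}=\mathrm W[1]$, no fixed-parameter algorithm, parameterized by the number of variables, distinguishes satisfiable instances from instances that are not $r$-list satisfiable.

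Our reduction uses paths that slide along a rigid backbone, as do the exact hardness proofs for bandwidth and tree-partition-width [4, 10, 11]. To obtain a gap, we need many paths to collide at once in a negative instance, while no two collide in a positive one.

Fix an integer $q\ge2$ with $2q/(q+2)>2-\varepsilon$, and take $r=q^2$. Consider an instance with $m\ge1$ constraints, each on two distinct variables. Intersecting all constraints on the same pair preserves both cases of the theorem. So we may assume that $m$ is at most the square of the number of variables. We may also assume that every constraint allows some pair.

Number the allowed pairs of each constraint $0,\dots,d$, with a common $d\ge1$, repeating pairs if necessary. Call these numbers its *options*. Options of two constraints are *consistent* if they do not give different values to the same variable.

### Shifts and tests

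Put
$$P=3dm^2+1,\qquad p_i=1+iP+i^2P^2\quad(1\le i\le m),\qquad \Delta=dp_m.$$
For distinct $i,j,l$ and integers $\alpha,\beta,\gamma\in[-d,d]$, we have
$$\alpha p_i+\beta p_j+\gamma p_l=0\quad\Longrightarrow\quad\alpha=\beta=\gamma=0.\tag{2}$$
Indeed, the coefficients of $1,P,P^2$ in this sum have absolute value less than $P$, so all three vanish. They form a nonsingular Vandermonde system in $\alpha,\beta,\gamma$.

A *shift* is an element of $\{0,\dots,\Delta\}$. For constraints $i\ne j$ and shifts $s,s'$, say that $(i,s)$ and $(j,s')$ *agree* if
$$s-s'=ap_i-a'p_j$$
for some consistent options $a$ of $i$ and $a'$ of $j$. For fixed $i,j$, agreement depends only on $s-s'$.

A *test* is a set of $q$ pairs $(i,s)$ with distinct first coordinates, no two of which agree.

**Lemma 12.**

1. If the instance is satisfiable, there are shifts $s_1,\dots,s_m$ such that the pairs $(i,s_i)$ pairwise agree.
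2. If the instance is not $q^2$-list satisfiable, then for all shifts $s_1,\dots,s_m$, the set $\{(i,s_i):1\le i\le m\}$ contains a test.

*Proof.* For part 1, take $s_i=a_ip_i$, where $a_i$ is an option given by a fixed satisfying assignment.

For part 2, suppose the set contains no test. Let $J$ be a maximal set of indices whose pairs pairwise disagree. Then $|J|\le q-1$. By maximality, for each $i\notin J$ there are $j(i)\in J$, an option $a_i$ of $i$, and an option $b_i$ of $j(i)$ with
$$s_i-s_{j(i)}=a_ip_i-b_ip_{j(i)}.$$
For $i\in J$, choose an option $a_i$ arbitrarily.

Give each variable the list of values it receives from $a_1,\dots,a_m$. These lists satisfy every constraint. Hence more than $q^2$ constraints give pairwise different values to some variable. More than $q(q-1)$ of them lie outside $J$, so $q$ of them have the same index $j(i)=j$.

Let $i,i'$ be two of these $q$ constraints, and suppose $(i,s_i)$ and $(i',s_{i'})$ agree. Then $s_i-s_{i'}=cp_i-c'p_{i'}$ for consistent options $c,c'$. It follows that
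$$(a_i-c)p_i-(a_{i'}-c')p_{i'}-(b_i-b_{i'})p_j=0.$$
By (2), $a_i=c$ and $a_{i'}=c'$. This is impossible, because $a_i$ and $a_{i'}$ give different values to a variable. So these $q$ constraints yield a test, a contradiction. ∎

For fixed $q$, all tests can be listed in polynomial time. If there are none, Lemma 12 excludes the negative case. So assume there is at least one.

### A vertex-weighted graph

Form a sequence $\tau_1,\dots,\tau_g$ consisting of $m\Delta+1$ consecutive *blocks*, each listing all tests. Put
$$x_e=e(2\Delta+2)\quad(1\le e\le g),\qquad L=(g+1)(2\Delta+2).$$

The graph $H$ consists of the following internally disjoint paths.

- The *backbone* is $z_0z_1\cdots z_L$. Each of its vertices has weight $qm$.
- For each constraint $i$ there is a *strand* $u^i_0u^i_1\cdots u^i_{L+\Delta}$, with $u^i_0=z_0$ and $u^i_{L+\Delta}=z_L$.

For every $e$ and every $(i,s)\in\tau_e$, the vertex $u^i_{x_e+s}$ is *heavy* and has weight $m$. All other internal vertices of strands have weight $1$.

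**Lemma 13.** If the instance is satisfiable, $H$ has a tree-partition whose bags have weight at most $(q+2)m$.

*Proof.* Take the shifts from Lemma 12(1) and a path $t_0\cdots t_L$. Map $z_j$ to $t_j$. For $s_i\le j\le L+s_i$, map $u^i_j$ to $t_{j-s_i}$.

The initial part $u^i_0\cdots u^i_{s_i}$ now has both ends at $t_0$. Fold it onto a new path attached at $t_0$, sending $u^i_j$ to distance $\min(j,s_i-j)$ from $t_0$. Fold the final part at $t_L$ in the same way. Heavy vertices have indices between $\Delta$ and $L$, so they lie on the main path. Thus every new node has weight at most $2$.

Each $t_j$ receives one backbone vertex and at most one internal vertex from each strand. It remains to show that at most one of these is heavy.

Suppose heavy vertices arising from $(i,s)\in\tau_e$ and $(i',s')\in\tau_{e'}$, with $i\ne i'$, share a node. Then
$$x_e+s-s_i=x_{e'}+s'-s_{i'}.$$
Distinct numbers $x_e$ differ by more than $2\Delta$, so $e=e'$. Hence $s-s'=s_i-s_{i'}$, and $(i,s)$ and $(i',s')$ agree. But they belong to the same test, a contradiction. ∎

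**Lemma 14.** If the instance is not $q^2$-list satisfiable, every tree-partition of $H$ has a bag of weight at least $2qm$.

*Proof.* Suppose all bags of $(T,\varphi)$ have weight less than $2qm$. The nodes $t_j=\varphi(z_j)$ are then distinct, so they form a path. For a node $t$ of $T$, let $\pi(t)$ be the index of the nearest node on this path. The value of $\pi$ changes by one along each edge of the path and does not change along any other edge.

Define
$$\sigma_i(j)=j-\pi(\varphi(u^i_j)).$$
This integer function is nondecreasing, with $\sigma_i(0)=0$ and $\sigma_i(L+\Delta)=\Delta$.

Associate with each block $\tau_e,\dots,\tau_{e'}$ the integer interval $[x_e,x_{e'}+\Delta+1]$. These $m\Delta+1$ intervals are disjoint, and each $\sigma_i$ is nonconstant on at most $\Delta$ of them. So on one interval $I$, every $\sigma_i$ has a constant value $s_i\in\{0,\dots,\Delta\}$.

If $j,j+1\in I$, then $\pi$ increases from $\varphi(u^i_j)$ to $\varphi(u^i_{j+1})$. Both nodes therefore lie on the path, and $\varphi(u^i_j)=t_{j-s_i}$.

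By Lemma 12(2), some test $\tau_f$ in the block of $I$ is contained in $\{(i,s_i):1\le i\le m\}$. Its $q$ heavy vertices $u^i_{x_f+s_i}$ are all mapped to $t_{x_f}$. Together with $z_{x_f}$, they have weight $2qm$, a contradiction. ∎

### Removing the weights

*Proof of Theorem 3.* For each vertex $v$ of $H$, of weight $\omega(v)$, let $A_v$ consist of $v$ and $\omega(v)-1$ new vertices. Add $4qm$ further vertices, each with neighbourhood exactly $A_v$. Call the resulting unweighted graph $G$, and put $k=(q+2)m$.

Suppose the instance is satisfiable. Take the tree-partition from Lemma 13, put $A_v$ in the bag of $v$, and give each further vertex its own adjacent leaf bag. This shows $\operatorname{tpw}(G)\le k$.

Now suppose the instance is not $q^2$-list satisfiable, and assume that $G$ has a tree-partition of width less than $2qm$. If two vertices of some $A_v$ were in different bags, all their common neighbours would lie in at most two bags. There are at least $4qm$ common neighbours, so this is impossible. Thus each $A_v$ lies in one bag.

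Restricting to $H$ gives a tree-partition with all bag weights less than $2qm$, contrary to Lemma 14. Hence
$$\operatorname{tpw}(G)\ge2qm>(2-\varepsilon)k.$$

For fixed $q$, the construction takes polynomial time, and $k$ is bounded in terms of the number of variables. The theorem of Guruswami, Ren and Sandeep completes the proof. ∎
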